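\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cut}{\mathbin{\backslash\!\backslash}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Classification of genus-two surfaces in $S^3$\\ by pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baroni's theorem that isotopy of genus-two surfaces in the $3$-sphere is decidable. Unless it is a connected sum of tori, such a surface carries a canonical finite set of pants decompositions, which can be computed. Once pants decompositions are fixed, the problem becomes linear algebra in three twist parameters.
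\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The classification problem}

To classify a family of objects algorithmically is to list them without repetitions, and to be able to locate any given object in the list. When the objects can be enumerated, this amounts to having an algorithm that compares two of them. For knots, such an algorithm comes from the work of Haken, Hemion and Matveev \cite{matveev}. It also takes care of tori in $S^3$, since each of them bounds a neighbourhood of a knot. A surface of genus two need not bound a handlebody, and even when it does, it need not be determined by the topology of its complement \cite{motto,lee}. This case was settled by Baroni \cite{baroni}, and our aim is to give a simpler proof of that result.

\begin{theorem*}
Isotopy of genus-two surfaces in $S^3$, oriented or unoriented, is algorithmically decidable.
\end{theorem*}

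The question is whether some homeomorphism between the two surfaces extends over both complementary regions. Baroni answers it by computing the boundary action of the mapping class group of a $3$-manifold pair, one JSJ piece at a time, by solving exponential equations in free groups, and by a case analysis of compression discs and $I$-bundles. Our proof replaces these steps with two observations.
\begin{enumerate}
\item Surfaces \emph{equipped with pants decompositions} are easy to compare, in any genus. The only infinite ambiguity is a vector of Dehn twists. The vectors for which the map extends over one region form a computable coset, so it suffices to intersect two cosets in $\ZZ^n$.
\item In genus two, finitely many pants decompositions can be singled out canonically, unless the surface is a connected sum of tori. This takes only lengths of geodesics and a little homology.
\end{enumerate}
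In particular, we never compute the mapping class group of a $3$-manifold, we never look inside a Seifert piece, and we need neither equations in free groups nor the Gordon--Luecke theorem.

Like \cite{baroni}, we rely on the recognition of Haken manifolds, on JSJ theory, on hyperbolisation and its effective version, and on Waldhausen's theorem about Heegaard splittings of $S^3$. The main additional input is a theorem of McCullough \cite{mccullough} on Dehn twists, due to Oertel \cite{oertel} for handlebodies. Several ideas are taken from \cite{baroni}: decorating a boundary pattern to make it rigid, passing to the hyperbolic double of a piece, using a canonical compression disc, and the auxiliary torus in Lemma~\ref{lem:torus}. The lemmas on discs are standard, and Proposition~\ref{prop:sum} goes back to Tsukui \cite{tsukui}; we include their proofs. Related uses of discs and annuli in the study of genus-two surfaces appear in \cite{koda,funayoshi}.

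The rest of Section~\ref{sec:intro} fixes notation and recalls classical algorithms. Section~\ref{sec:curves} extracts pants decompositions from hyperbolic pieces, and Section~\ref{sec:twists} proves the first observation. Section~\ref{sec:algorithm}, the only one specific to genus two, proves the second and deduces the theorem.

\subsection{Notation}

\step{Manifolds.}
\begin{itemize}
\item Manifolds are compact and PL, and $3$-manifolds are oriented. We write $X\cut F$ for $X$ cut along $F$.
\item The orientable and non-orientable surfaces of genus $g$ with $k$ holes are $\Sigma_{g,k}$ and $U_{g,k}$ respectively.
\end{itemize}

\step{Curves.}
\begin{itemize}
\item A \emph{curve} in a surface is simple, closed, and does not bound a disc in the surface. A \emph{multicurve} is a possibly empty union of disjoint, pairwise non-isotopic curves. It is a \emph{pants decomposition} if it cuts the surface into copies of $\Sigma_{0,3}$. Curves and multicurves are counted up to isotopy.
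\item Given a multicurve $c_1\cup\dots\cup c_n$ in an oriented surface and $t\in\ZZ^n$, we set $\tau^t=\tau_{c_1}^{t_1}\cdots\tau_{c_n}^{t_n}$, where $\tau_c$ is the Dehn twist about $c$. The standard basis of $\ZZ^n$ is $e_1,\dots,e_n$.
\end{itemize}

\step{Surfaces in $S^3$.}
\begin{itemize}
\item A surface $S\subset S^3$ is closed, connected, oriented, and of positive genus. The closures of its complementary regions are its positive and negative \emph{sides}. By Alexander's theorems, both sides are irreducible, and a torus has a solid torus as one of its sides. A side of a torus is either a solid torus or a non-trivial knot exterior, and the latter is boundary irreducible.
\item A \emph{meridian} of a side $Z$ is a curve in $S$ which bounds a disc in $Z$. By the loop theorem, at least one side has a meridian.
\item An \emph{equivalence} from $S_1$ to $S_2$ is an orientation-preserving homeomorphism of $S^3$ that restricts to an orientation-preserving homeomorphism $S_1\to S_2$. Two surfaces are isotopic exactly when they are equivalent, that is, when some orientation-preserving homeomorphism $S_1\to S_2$ extends both to the positive sides and to the negative sides.
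\item An object associated with $S$ is \emph{canonical} if it is respected by all equivalences, up to isotopy preserving the surface.
\end{itemize}

\subsection{Classical algorithms on $3$-manifolds}

\step{Searching.} All objects are given by triangulations. If an object is known to exist and its defining properties can be checked, we can find it by running through subdivisions. We do this without comment for discs, spheres, homeomorphisms and fibrations. We also take for granted the elementary algorithms for curves and homeomorphisms of surfaces.

\step{Discs.} Given an irreducible $3$-manifold $Z$, we can decide whether it is a handlebody \cite[Algorithm 9.3]{jt}, and whether a given subsurface of $\partial Z$ is compressible \cite[Section 4.1]{matveev}. In particular, we can decide whether a given curve is a meridian.

\step{Boundary patterns.} The recognition theorem for Haken manifolds will be used in the following form.

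\begin{theorem}[{\cite[Theorem 6.1.6]{matveev}}]\label{thm:matveev}
For $i=1,2$, let $Z_i$ be an irreducible $3$-manifold other than a ball, and let $\Gamma_i\subset\partial Z_i$ be a non-empty finite graph without isolated vertices. Suppose that every simple loop in $\partial Z_i\setminus\Gamma_i$ which bounds a disc in $Z_i$ also bounds one in $\partial Z_i\setminus\Gamma_i$. Then one can decide whether some homeomorphism $Z_1\to Z_2$, possibly orientation-reversing, sends $\Gamma_1$ onto $\Gamma_2$.
\end{theorem}

\section{Curves in the boundary of $3$-manifolds}\label{sec:curves}

\subsection{JSJ decomposition}

We only need the ordinary JSJ decomposition, with no boundary pattern. The statement below combines the theorem of Jaco and Shalen \cite{js} and Johannson \cite{johannson} with Thurston's hyperbolisation theorem \cite{thurston,morgan}; see \cite{bonahon} or \cite[Section 2]{ast} for this combination. The algorithm is in \cite[Section 8]{jt} and \cite[Section 6.4]{matveev}.

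\begin{theorem}\label{thm:jsj}
Let $X$ be an irreducible, boundary irreducible $3$-manifold with non-empty boundary, other than a ball. It contains a union $F$ of disjoint, properly embedded, incompressible and boundary incompressible annuli and tori, called its JSJ system, with the following properties.
\begin{enumerate}
\item Homeomorphisms send JSJ systems to JSJ systems, up to isotopy.
\item Every incompressible, boundary incompressible annulus in $X$ can be isotoped off $F$.
\item Let $G$ be a component of $X\cut F$, and let $R_G$ be the union of the components of $G\cap\partial X$ of negative Euler characteristic. If $R_G\neq\emptyset$, then $G$ is of one of two kinds.
\begin{itemize}
\item An \emph{$I$-bundle piece}: $G$ is an $I$-bundle with horizontal boundary $G\cap\partial X=R_G$. Its fibration is unique up to isotopy.
\item A \emph{hyperbolic piece}: the interior of the double of $G$ along $R_G$ has a complete hyperbolic metric of finite volume, in which the interior of $R_G$ is totally geodesic and has finite area.
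\end{itemize}
\item There is an algorithm which constructs $F$ and identifies the $I$-bundle pieces.
\end{enumerate}
\end{theorem}

\subsection{Hyperbolic pieces}

Given a $3$-manifold whose interior has a complete hyperbolic metric of finite volume, one can find a geometric triangulation for this metric, described by algebraic numbers \cite[Lemma 5.7]{kuperberg}. From it we read off the holonomy of any loop. Hence, if $\ell$ is the length of the closed geodesic in a given homotopy class, then $e^\ell$ is an algebraic number that we can compute exactly.

\begin{proposition}\label{prop:hyperbolic}
Let $X$ be as in Theorem~\ref{thm:jsj}, and let $S$ be a component of $\partial X$ of genus at least two which meets no $I$-bundle piece. One can compute a finite non-empty set $\PP(X,S)$ of pants decompositions of $S$, in such a way that every homeomorphism $(X,S)\to(X',S')$ sends $\PP(X,S)$ to $\PP(X',S')$.
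\end{proposition}

\begin{proof}
Let $C$ be the multicurve obtained from $F\cap S$ by discarding parallel copies. Up to isotopy, each component $R$ of $S\cut C$ is a component of $R_G$ for some hyperbolic piece $G$. A non-peripheral curve $\gamma\subset R$ therefore has a geodesic length $\ell(\gamma)$, which is the same in $R$ and in the double of $G$. These lengths are computable. They are preserved by homeomorphisms, by Mostow--Prasad rigidity applied to the doubles.

We can list the curves in $R$ whose length is below any given bound. If $R$ is a pair of pants there is nothing to list. Otherwise, choose non-peripheral curves $\alpha_1,\dots,\alpha_k$ that fill $R$. The collar lemma \cite[Chapter 4]{buser} bounds geometric intersection numbers:
\[
\ell(\gamma)\ge 2w_j\, i(\gamma,\alpha_j),\qquad\text{where}\quad \sinh w_j=\frac{1}{\sinh(\ell(\alpha_j)/2)}.
\]
Only finitely many curves have bounded intersection with a filling family. We enumerate them and compute their lengths.

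Among the pants decompositions containing $C$, let $\PP(X,S)$ consist of those which minimise the total length of the curves not in $C$. Any one pants decomposition containing $C$ gives an upper bound for the minimum, so this set is finite, non-empty and computable.
\end{proof}

\section{An algorithmic problem on Dehn twists}\label{sec:twists}

\subsection{Twists that extend to one side}

A twist about a properly embedded disc restricts on the boundary to a single Dehn twist. A twist about an annulus restricts to two opposite Dehn twists. McCullough's theorem says that these account for all the twists about a multicurve which extend.

\begin{theorem}[{\cite[Theorem 2]{mccullough}}]\label{thm:mccullough}
Let $c_1\cup\dots\cup c_n$ be a multicurve in the boundary of a $3$-manifold $Z$. The group
\[
\Lambda=\{t\in\ZZ^n:\tau^t\text{ extends to a homeomorphism of }Z\}
\]
is generated by the vectors $e_i$ such that $c_i$ bounds a disc in $Z$, and the vectors $e_i-e_j$ such that $c_i\cup c_j$ bounds an annulus in $Z$.
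\end{theorem}

In the next statement, the sides may well have compressible boundary.

\begin{proposition}\label{prop:coset}
Let $Z_1$ and $Z_2$ be the positive sides, or the negative sides, of surfaces $S_1,S_2\subset S^3$. Let $\varphi\colon S_1\to S_2$ be an orientation-preserving homeomorphism, and let $C=c_1\cup\dots\cup c_n$ be a multicurve in $S_2$. One can decide whether the set
\[
L=\{t\in\ZZ^n:\tau^t\varphi\text{ extends to a homeomorphism }Z_1\to Z_2\}
\]
is empty. If it is not, one can compute a vector $t_0$ and generators of a subgroup $\Lambda\le\ZZ^n$ such that $L=t_0+\Lambda$.
\end{proposition}

\begin{proof}
We first decide whether $L$ is empty.

\step{Discarding meridians.} Suppose that $c_i$ is a meridian of $Z_2$, or that $\varphi^{-1}(c_i)$ is a meridian of $Z_1$. Twists about meridians extend, and $\tau_{c_i}\tau^t\varphi=\tau^t\varphi\,\tau_{\varphi^{-1}(c_i)}$, so membership in $L$ does not depend on $t_i$. To decide emptiness, we may therefore delete all such curves from $C$.

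\step{A rigid pattern.} Triangulate $K=S_2\cut C$ as a simplicial complex. Attach small loops to the vertices, inside the triangles, until the vertices have pairwise different valences, all at least three. Let $\Gamma_2$ be the union of the edges and the loops, and let $\Gamma_1=\varphi^{-1}(\Gamma_2)$. The components of $S_i\setminus\Gamma_i$ are discs, and annuli which are incompressible in $Z_i$. Thus Theorem~\ref{thm:matveev} decides whether $(Z_1,\Gamma_1)$ and $(Z_2,\Gamma_2)$ are homeomorphic.

This happens if and only if $L\ne\emptyset$. Indeed, $\tau^t$ can be taken to fix $K$ pointwise, so an extension of $\tau^t\varphi$ sends $\Gamma_1$ to $\Gamma_2$. Conversely, let $h\colon(Z_1,\Gamma_1)\to(Z_2,\Gamma_2)$ be a homeomorphism. The homeomorphism $h\varphi^{-1}$ of $S_2$ fixes every vertex of $K$, because of the valences, so it preserves every edge. It also preserves every triangle, because the boundary of a triangle bounds only one disc in $S_2$. Hence it is isotopic to a homeomorphism fixing $K$ pointwise, that is, to some $\tau^t$. This vector $t$ lies in $L$.

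\step{The coset.} With the empty multicurve, the test above decides whether any single homeomorphism extends. If $L\neq\emptyset$, we can therefore find some $t_0\in L$ by trying all vectors in turn. Then $L=t_0+\Lambda$, where $\Lambda$ is the group of Theorem~\ref{thm:mccullough} for $Z_2$ and the original multicurve $C$. To obtain generators of $\Lambda$, we test each of the finitely many vectors $e_i$ and $e_i-e_j$, and keep those that lie in $\Lambda$.
\end{proof}

\subsection{Topological applications}

\begin{corollary}\label{cor:pants}
Given surfaces $S_1,S_2\subset S^3$ with pants decompositions $P_1$ and $P_2$, one can decide whether some equivalence from $S_1$ to $S_2$ sends $P_1$ to $P_2$.
\end{corollary}

\begin{proof}
Up to isotopy and twists about $P_2$, an orientation-preserving homeomorphism $(S_1,P_1)\to(S_2,P_2)$ is determined by the bijection it induces between the boundary circles of $S_1\cut P_1$ and those of $S_2\cut P_2$. So we can produce a finite list of such homeomorphisms, with the property that every other one is isotopic to $\tau^t\varphi$ for some $t$ and some $\varphi$ in the list.

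For each $\varphi$, apply Proposition~\ref{prop:coset} to the positive sides and to the negative sides, obtaining sets $L_+$ and $L_-$. The required equivalence exists if and only if $L_+\cap L_-\neq\emptyset$ for some $\varphi$. When $L_\pm=t_\pm+\Lambda_\pm$ are both non-empty, this condition reads
\[
t_+-t_-\in\Lambda_++\Lambda_-,
\]
which is a system of linear equations over $\ZZ$.
\end{proof}

We also recover the classical genus-one case, with orientations.

\begin{corollary}\label{cor:tori}
One can decide whether two tori in $S^3$ are equivalent.
\end{corollary}

\begin{proof}
For each side of a torus, exactly one curve is null-homologous in that side, and these two curves meet once. Only two isotopy classes of orientation-preserving homeomorphisms between the tori match these curves. We test both, using Proposition~\ref{prop:coset} with $C=\emptyset$.
\end{proof}

\section{The classification algorithm}\label{sec:algorithm}

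\subsection{Outline}

We now prove the theorem in its oriented form. The unoriented form follows by trying both orientations of one surface.

\begin{theorem}\label{thm:main}
One can decide whether two oriented genus-two surfaces in $S^3$ are isotopic.
\end{theorem}

From now on, $S\subset S^3$ has genus two. We call it \emph{composite} if some separating curve is a meridian of both sides, and \emph{prime} otherwise. After two lemmas on discs (Section~\ref{sec:discs}), we reduce the composite case to that of tori (Section~\ref{sec:sums}). We then associate with a prime surface a boundary irreducible manifold (Section~\ref{sec:manifold}), whose JSJ decomposition provides canonical pants decompositions (Sections~\ref{sec:product} and~\ref{sec:canonical}).

\subsection{Compression discs}\label{sec:discs}

\begin{lemma}\label{lem:weak}
If a meridian of one side of $S$ is disjoint from a meridian of the other, then $S$ is composite.
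\end{lemma}

\begin{proof}
On a genus-two surface, any two disjoint curves can be isotoped off a common separating curve $r$. Each of the two meridians is then either isotopic to $r$, or non-separating in a punctured torus bounded by $r$. In the second case, $r$ bounds a band sum of two copies of the disc bounded by that meridian. Thus $r$ is a meridian of both sides.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $Z$ be a side of $S$ which has a meridian but is not a handlebody. Up to isotopy, there is exactly one compression disc $D\subset Z$ such that every component of $Z\cut D$ is a non-trivial knot exterior, and it can be constructed. Every meridian of $Z$ can be isotoped off $\partial D$.
\end{lemma}

\begin{proof}
Cut $Z$ along any compression disc. Since closed surfaces separate $S^3$, each resulting component is a side of a torus. If none is a solid torus, we have found $D$. Otherwise, as $Z$ is not a handlebody, there are two components and the other one is a non-trivial knot exterior. We then take $D$ to be a meridian disc of the solid torus.

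Let $W=Z\cut D$, and let $D^+,D^-\subset\partial W$ be the two copies of $D$. Let $E$ be a compression disc whose boundary is in minimal position with respect to $\partial D$. After surgery along innermost circles, $E\cap D$ consists of arcs. Suppose that it is non-empty. Then $\partial E$ is cut into arcs in $\partial W$, with as many endpoints on $D^+$ as on $D^-$. An outermost subdisc of $E$ gives such an arc $w$ with both endpoints on the same copy, say $D^+$. Since $W$ is boundary irreducible, $w$ cuts a disc $\Delta$ off $\partial W\setminus\operatorname{int}D^+$. By minimality, $\Delta$ contains $D^-$, and no arc in $\Delta$ has both endpoints on $D^-$. So every arc starting on $D^-$ ends on $D^+$. Counting $w$ as well, we find more endpoints on $D^+$ than on $D^-$, a contradiction.

Hence $E\subset W$, and $E$ is parallel to a disc in $\partial W$. This disc contains one or both of $D^\pm$. In the first case $E$ is isotopic to $D$, and in the second it cuts a solid torus off $Z$. This proves uniqueness.
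\end{proof}

\subsection{Connected sums}\label{sec:sums}

If $S$ is composite, some sphere meets it in a single separating curve. Capping off the two halves of $S$ gives two oriented tori, the \emph{summands}, of which $S$ is the connected sum.

\begin{proposition}\label{prop:sum}
Two composite surfaces are equivalent if and only if their unordered pairs of summands are equivalent.
\end{proposition}

\begin{proof}
The connected sum of oriented surfaces in $S^3$ is well defined up to equivalence, so the summands determine $S$.

For the converse, let $Z$ be the positive side of $S$. The sphere cuts $Z$ into the positive sides of the two summands. If both are solid tori, then $Z$ is a handlebody. Otherwise $\pi_1(Z)$ contains $\ZZ^2$, so $Z$ is not a handlebody. By the construction in Lemma~\ref{lem:disc}, the components of $Z\cut D$ are then, up to isotopy in $S^3$, exactly those positive sides of summands which are not solid tori. Since $D$ is unique, $S$ determines the summands whose positive side is not a solid torus. The same holds for the negative side. No summand is of both kinds, and the remaining summands are unknotted tori, which are all equivalent.
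\end{proof}

\subsection{A boundary irreducible manifold}\label{sec:manifold}

Let $Y$ be a side of $S$ which has a meridian. If both sides qualify, we prefer one which is not a handlebody, and if there is still a tie we take the positive side. Let $Y'$ be the other side. We define a $3$-manifold $X$, having $S$ as a boundary component, as follows.
\begin{itemize}
\item If $Y$ is a handlebody, then $X=Y'$.
\item Otherwise, let $d=\partial D$ be the meridian of $Y$ given by Lemma~\ref{lem:disc}. Push $d$ slightly into the interior of $Y'$, and let $X$ be the complement in $Y'$ of an open regular neighbourhood of this copy. The trace of the push is an annulus $A\subset X$ joining $d$ to the new boundary torus.
\end{itemize}
Both $Y$ and $X$ are canonical and can be constructed.

\begin{lemma}\label{lem:X}
The surface $S$ is composite if and only if it is compressible in $X$. If $S$ is prime, then $X$ is irreducible and boundary irreducible.
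\end{lemma}

\begin{proof}
\step{When $Y$ is a handlebody.} By the choice of $Y$, the side $X$ is either boundary irreducible or a handlebody. In the first case $S$ is prime. In the second, $S$ is a Heegaard surface of $S^3$, so it is standard by Waldhausen's theorem \cite{waldhausen}, and hence composite.

\step{When $Y$ is not a handlebody.} A meridian of both sides can be isotoped off $d$ by Lemma~\ref{lem:disc}, and it then bounds a disc in $X$.

Conversely, suppose that $S$ is compressible in $X$. Choose a compression disc $E$ transverse to $A$ so that $E\cap A$ has as few components as possible. Any arc of $E\cap A$ has both endpoints on $d$, so it cuts a disc off $A$. Take an outermost such disc. Surgery of $E$ along it, or along an innermost circle inside it, would give a compression disc with fewer intersections. So there are no arcs, and $\partial E$ misses $d$. By Lemma~\ref{lem:weak}, $S$ is composite.

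Finally, let $S$ be prime. By Lemma~\ref{lem:weak} and Dehn's lemma, $d$ is not null-homotopic in $Y'$. The drilled curve therefore lies in no ball in $Y'$, so $X$ is irreducible. The new boundary torus is incompressible, for otherwise $X$ would be a solid torus.
\end{proof}

\subsection{Product $I$-bundle over a punctured torus}\label{sec:product}

There is one kind of piece of $X$ in which we select a curve with the help of the side $Y$.

\begin{lemma}\label{lem:torus}
Let $S$ be prime, and suppose that $X$ has an $I$-bundle piece $G=\Sigma_{1,1}\times I$, with horizontal boundary $R_0\cup R_1\subset S$. Then $R_0\cup R_1$ contains exactly one or two non-peripheral curves which are null-homologous in $Y$, and they can be found.
\end{lemma}

\begin{proof}
Two curves which are null-homologous in $Y$ have algebraic intersection number zero. If they are non-peripheral in the same punctured torus, they are therefore isotopic. So each $R_i$ contains at most one curve as in the statement, and we can find it by computing the kernel of $H_1(R_i)\to H_1(Y)$.

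For existence, we first show that $R_0\cup R_1$ is compressible in $Y$. Note that its complement in $S$ is an annulus.

\step{When $Y$ is not a handlebody.} The annulus $A$ is incompressible, and it is boundary incompressible because it joins different components of $\partial X$. By Theorem~\ref{thm:jsj}, it can be isotoped into a piece. This piece meets the boundary torus of $X$, so it is not $G$. Hence $d$ can be isotoped off $R_0\cup R_1$. Thus $\partial R_0$ is isotopic to $d$, and bounds a disc in $Y$.

\step{When $Y$ is a handlebody.} The manifold $Q=Y\cup G$ is a side of a torus, whose other side $Q'$ is the closure of $X\setminus G$. Suppose that $R_0\cup R_1$ is incompressible in $Y$. It is then incompressible in $Q$, so $\pi_1(Q)$ is non-abelian, and $Q'$ must be a solid torus. The curve $\partial R_0$ is essential in $\partial Q$ and null-homologous in $Q$, so it is a longitude of $Q'$. It follows that $X=G\cup Q'$ is homeomorphic to the handlebody $G$, which contradicts Lemma~\ref{lem:X}.

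\step{Conclusion.} Some curve in $R_0\cup R_1$ is a meridian of $Y$. If it is non-peripheral, we are done. Otherwise $\partial R_0$ bounds a disc in $Y$. This disc and $R_0$ form a torus, one of whose sides lies in $Y$. The curve on this torus which is null-homologous in that side can be isotoped into $R_0$, and is the one we want.
\end{proof}

\subsection{Canonical pants decompositions}\label{sec:canonical}

\begin{proposition}\label{prop:canonical}
Given a prime surface $S$, one can compute a canonical, finite, non-empty set $\PP(S)$ of pants decompositions of $S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:X}, we can construct the JSJ system $F$ of $X$. If $X$ has no $I$-bundle piece, we take the set $\PP(X,S)$ of Proposition~\ref{prop:hyperbolic}.

Suppose that $G$ is an $I$-bundle piece, with base $B$. Its horizontal boundary lies in $S$ and has Euler characteristic $2\chi(B)<0$, and no component of $S\cut\partial F$ is a disc. Hence $\chi(B)=-1$, the rest of $S$ consists of annuli, and $G$ is the only $I$-bundle piece. Moreover $B$ is not closed, since the closed surface of Euler characteristic $-1$ does not embed in $S^3$. In each of the four remaining cases, we specify one or two choices of $a\subset B$ such that $B\cut a$ is a pair of pants.
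\begin{itemize}
\item If $B=\Sigma_{0,3}$, we take $a=\emptyset$.
\item If $B=U_{1,2}$, we take either of its one-sided curves; there are exactly two \cite{scharlemann}.
\item If $B=U_{2,1}$, we take its two-sided non-separating curve; there is exactly one \cite{scharlemann}.
\item If $B=\Sigma_{1,1}$, we take the projection of any curve given by Lemma~\ref{lem:torus}.
\end{itemize}
The preimage of $a\cup\partial B$ in the horizontal boundary of $G$ cuts $S$ into two pairs of pants and some annuli. Discarding parallel copies, we obtain a pants decomposition. Let $\PP(S)$ be the set of those obtained in this way. It is canonical because $Y$, $X$, $G$ and the fibration of $G$ are.
\end{proof}

\subsection{Assembling the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $S_1$ and $S_2$, use Lemma~\ref{lem:X} to decide which of them are composite.
\begin{itemize}
\item If exactly one is composite, they are not isotopic.
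\item If both are composite, find their summands and compare them using Corollary~\ref{cor:tori}. By Proposition~\ref{prop:sum}, this answers the question.
\item If both are prime, compute $\PP(S_1)$ and $\PP(S_2)$, and pick any $P_1\in\PP(S_1)$. By Proposition~\ref{prop:canonical}, the surfaces are isotopic if and only if some equivalence sends $P_1$ to one of the finitely many $P_2\in\PP(S_2)$. Corollary~\ref{cor:pants} decides this.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Proposition~\ref{prop:hyperbolic} and Corollary~\ref{cor:pants} hold in every genus $g\ge2$. They therefore decide isotopy for all such surfaces having a boundary irreducible side with no $I$-bundle piece, in the sense of Theorem~\ref{thm:jsj}.
\end{remark}

\end{document}
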